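# Principal curves of fully nonlinear Lane–Emden systems by minimization over subsolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Moreira dos Santos, Nornberg, Schiera and Tavares on the existence and simplicity of the two principal spectral curves of a fully nonlinear Lane–Emden system with unbounded coefficients. We take the least parameter for which the system has a nonzero nonnegative subsolution. That subsolution is an eigenfunction, because otherwise solving one scalar equation would lower the parameter. The argument uses no degree theory, Krein–Rutman theorem, scalar eigenvalue theory or blow-up. It also removes two hypotheses and replaces a third by a necessary condition.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded $C^{1,1}$ domain, let $\varrho>N$, and let $p,q>0$ satisfy $pq=1$. A *weight* is a nonnegative function in $L^\varrho=L^\varrho(\Omega)$ that is not a.e. zero. Given weights $\tau_1,\tau_2$, consider

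$$
-F_1[u]=\lambda\tau_1|v|^{q-1}v,\qquad -F_2[v]=\mu\tau_2|u|^{p-1}u\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega. \tag{LE}
$$

Here $F[u]=F(x,u,Du,D^2u)$, with $F$ measurable in $x$. Equations and inequalities are meant in the $L^N$-viscosity sense, and solutions of (LE) belong to $C(\overline\Omega)^2$. Put

$$X=\{u\in W^{2,\varrho}(\Omega):u=0\text{ on }\partial\Omega\}\subset C^1(\overline\Omega).$$

Fix $0\le\gamma\in L^\varrho$, a weight $\vartheta$, and Pucci operators $\mathcal M^\pm$ with given ellipticity constants. Set $\mathcal P^\pm(x,\xi,M)=\mathcal M^\pm(M)\pm\gamma(x)|\xi|$. For $Z=(r,\xi,M)$ define

$$F^*(x,Z)=\sup_{Z'}\{F(x,Z+Z')-F(x,Z')\},\qquad \check F(x,Z)=-F(x,-Z).$$

The hypotheses of [MNST] on $F=F_1,F_2$ are the following.

- **(H1)** For all $Z=(r,\xi,M)$ and $Z'$,
$$\mathcal P^-(x,\xi,M)-\vartheta(x)|r|\le F(x,Z+Z')-F(x,Z')\le\mathcal P^+(x,\xi,M)+\vartheta(x)|r|.$$
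- **(H2)** $F(x,tZ)=tF(x,Z)$ for $t\ge0$.
- **(H3)** The principal eigenvalue $\lambda_1^+(F^*(\vartheta))$ is positive. That is, $-F^*[h]\ge\varepsilon\vartheta h$ for some $\varepsilon>0$ and some positive $h\in C(\Omega)$. In addition, $F$ and $F^*$ satisfy a small-oscillation condition in $x$.
- **(H4)** $F$ has $W^{2,\varrho}$ regularity. We use only that every solution $u\in C(\overline\Omega)$ of $F[u]=f\in L^\varrho$ with zero boundary values lies in $X$.

We replace (H3) by the following property of an operator $F$.

- **(P)** There are a positive $h\in C(\Omega)$ and a weight $\sigma$ such that $-F[h]\ge\sigma h$.

Taking $Z'=0$ and $Z'=-Z$ gives $F\le F^*$ and $\check F\le F^*$. Hence (H3) implies (P) for both $F$ and $\check F$.

**Theorem.** *Let $F_1,F_2$ satisfy (H1), (H2) and (H4). Assume (H3), or only that $F_1,F_2,\check F_1,\check F_2$ have property (P). Then there are $\kappa^+,\kappa^-\in(0,\infty)$ such that the curves*

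$$\Lambda^\pm=\{(\lambda,\mu_1^\pm(\lambda)):\lambda>0\},\qquad \mu_1^\pm(\lambda)=\kappa^\pm\lambda^{-p},$$

*have the following properties.*

*(a) For each $(\lambda,\mu)\in\Lambda^\pm$, (LE) has a strong solution $(\varphi^\pm,\psi^\pm)\in X^2$ with $\pm\varphi^\pm>0$ and $\pm\psi^\pm>0$ in $\Omega$.*

*(b) If $(\lambda,\mu)\in\mathbb R^2$ and (LE) has a nonzero solution with $\pm u\ge0$ and $\pm v\ge0$, then $(\lambda,\mu)\in\Lambda^\pm$.*

*(c) If $(\lambda,\mu)\in\Lambda^+\cup\Lambda^-$, every nonzero solution of (LE) equals $(t\varphi^s,t^p\psi^s)$ for some $t>0$ and some sign $s$ such that $(\lambda,\mu)\in\Lambda^s$.*

*In particular, $\mu_1^\pm$ is continuous and strictly decreasing, tends to $\infty$ as $\lambda\to0$, and tends to $0$ as $\lambda\to\infty$.*

This contains the main theorem of [MNST] (Theorem 1.3, "Existence, simplicity, and asymptotics"). If $\kappa^+\ne\kappa^-$, the curves are disjoint and each carries one family of eigenfunctions. If $\kappa^+=\kappa^-$, as for linear operators, the common curve necessarily carries both families. This is also the form of simplicity proved in [MNST].

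### Previous work

The scalar theory is due to Berestycki, Nirenberg and Varadhan [BNV] for linear operators. For fully nonlinear operators see Quaas and Sirakov [QS], Armstrong [Ar] and Nornberg [N]. Montenegro [Mo] constructed the principal curve of (LE) for linear $F_i$ by degree theory. To my knowledge, [MNST] contains the only proof in the present generality.

The shortest route I know in the literature is to invert the operators and apply a nonlinear Krein–Rutman theorem ([Ch], or [Ma] as corrected in [Ara]). It is used for linear operators in [CSM] and, for more general couplings, in [FL]. That route leaves the existence of an eigenfunction to the topological argument inside the abstract theorem. In our setting it would also require inverting the nonproper operators $F_i$, which is the work of [MNST, §3].

### What is new

The proof below never inverts $F_i$, and it finds the eigenfunction directly.

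| In [MNST] | Here |
|---|---|
| Scalar eigenfunctions for $F_i^*$, then an ABP estimate and solvability for nonproper operators (Proposition 2.9 and §3) | A special case of the lemma that gives simplicity |
| A bound on the eigenvalue by barriers and blow-up (Lemma 4.4, Proposition 4.5) | One test pair (Step 1) |
| A continuum of solutions from degree theory, followed by two approximations (Propositions 5.1, 5.2) | One minimization (Steps 2 and 3) |
| Global $C^{1,\alpha}$ estimates and stability of viscosity solutions | The Hölder estimate and Arzelà–Ascoli |

The statement is also stronger. It needs neither the oscillation condition nor the assumption $|\operatorname{supp}\tau_1\cap\operatorname{supp}\tau_2|>0$ of [MNST]. Moreover, (P) is necessary (Remark 1).

The minimization is modelled on Wielandt's proof of the Perron–Frobenius theorem [W]. Adding $\vartheta u$ to both sides of an equation is the usual device of monotone iteration. Lemma 3 is the classical sweeping argument; a version of it is [MNST, Proposition 4.1], and we prove it in full. No result of [MNST] is used.

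## 2. Tools

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Write $u\ll w$ if $w-u\ge cd$ in $\Omega$ for some $c>0$. Every $u\in X$ satisfies $|u|\le Cd$, so

$$
u\ll w\ \text{ and }\ u\in X\quad\Longrightarrow\quad u\le\theta w\ \text{ for all }\theta<1\text{ close to }1. \tag{1}
$$

For functions in $W^{2,\varrho}_{\rm loc}$, viscosity inequalities and a.e. inequalities are equivalent [KS2, Theorem 3.1, Proposition 9.1].

We quote four standard facts about scalar equations. None concerns eigenvalues, and [MNST] uses each of them or a stronger one. Here $f\in L^\varrho$, and the constants $C$ and $\alpha\in(0,1)$ do not depend on $w$ or $f$.

**(A) ABP estimate** ([KS1, Proposition 2.8]; [N, Proposition 2.5]). If $w\in C(\overline\Omega)$, $w\le0$ on $\partial\Omega$, and $\mathcal P^+[w]\ge-f$ in $\{w>0\}$, then $w\le C\|f_+\|_\varrho$.

**(B) Hölder estimate** ([S1, Theorem 2]; [N, Proposition 2.6]). If $w\in X$, $\mathcal P^-[w]\le|f|$ and $\mathcal P^+[w]\ge-|f|$, then $\|w\|_{C^\alpha(\overline\Omega)}\le C(\|w\|_\infty+\|f\|_\varrho)$.

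**(C) Solvability of proper equations** ([S1, Theorem 1(ii)]). If $G$ satisfies (H1), is nonincreasing in $r$, and $G[0]=0$, then $G[w]=f$ has a viscosity solution $w\in C(\overline\Omega)$ with zero boundary values.

**(D) Strong maximum principle and Hopf lemma** ([S2]; [N, Theorems 2.7, 2.8]). If $0\le w\in C(\Omega)$ and $\mathcal P^-[w]\le\vartheta w$, then $w\equiv0$ or $w\gg0$.

Since [S2] has no zero-order term, the Appendix derives exactly this form of (D) from it.

**Lemma 1 (strong comparison).** *Let $F$ satisfy (H1), and let $u\in X$ and $\varphi\in C(\Omega)$ satisfy $u\le\varphi$. Suppose that*

$$-F[u]\le f\le g\le-F[\varphi]$$

*with $f,g\in L^\varrho_{\rm loc}$. Then either $u\ll\varphi$, or $u=\varphi$ and $f=g$ a.e.*

*Proof.* Let $w=\varphi-u\ge 0$. Adding $u$ to test functions and using (H1) gives $\mathcal P^-[w]\le\vartheta w$. By (D), $w\gg0$ or $w\equiv0$. In the second case the displayed chain holds a.e. and its two ends agree. ∎

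**Lemma 2 (the shifted equation).** *Let $F_i$ satisfy (H1), (H2), (H4). For each $f\in L^\varrho$ there is a unique $u=S_if\in X$ with*

$$\vartheta u-F_i[u]=f.$$

*The map $S_i:L^\varrho\to C(\overline\Omega)$ is continuous and sends bounded sets to precompact sets. Moreover $S_i0=0$, and $S_if\ll S_ig$ whenever $f\le g$ and $f\ne g$.*

*Proof.* The operator $G=F_i-\vartheta r$ is nonincreasing in $r$ and satisfies (H1) with $2\vartheta$ in place of $\vartheta$. By (C), $-G[u]=f$ has a solution with zero boundary values. Since $F_i[u]=\vartheta u-f\in L^\varrho$, (H4) gives $u\in X$.

If also $w\in X$ and $-G[w]=g$, then $\mathcal P^+[u-w]\ge g-f$ in $\{u>w\}$. By (A),

$$u-w\le C\|(f-g)_+\|_\varrho .$$

This gives uniqueness, monotonicity, continuity and $\|S_if\|_\infty\le C\|f\|_\varrho$. Compactness follows from (B), with $|f|+2\vartheta|u|$ in place of $f$. Strict monotonicity is Lemma 1 applied to $G$. ∎

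**Lemma 3 (sweeping).** *Let $F_1,F_2$ satisfy (H1), (H2), and let $a,b$ be weights. Let $u,v\in X$, at least one of them positive somewhere, and let $\varphi,\psi\in C(\Omega)$ be positive. Suppose that*

$$
\begin{aligned}
-F_1[u]&\le a\,v_+^q, & -F_2[v]&\le b\,u_+^p,\\
-F_1[\varphi]&\ge a\,\psi^q, & -F_2[\psi]&\ge b\,\varphi^p .
\end{aligned}
$$

*Then $(u,v)=(t\varphi,t^p\psi)$ for some $t>0$.*

*Proof.* Comparing with $0$ in Lemma 1 gives $\varphi,\psi\gg0$. So there is a least $t\ge 0$ with $u\le t\varphi$ and $v\le t^p\psi$, and it is positive. By (H2) and $pq=1$, the pair $(t\varphi,t^p\psi)$ satisfies the same inequalities as $(\varphi,\psi)$. We may therefore assume $t=1$.

By (1) and the minimality of $t$, the relations $u\ll\varphi$ and $v\ll\psi$ cannot both hold. Suppose the first fails; the other case is symmetric. Lemma 1 gives $u=\varphi$ and $av_+^q=a\psi^q$ a.e. As $a\ne0$, we have $v=\psi$ at some point of $\Omega$. Thus $v\ll\psi$ fails too, and Lemma 1 gives $v=\psi$. ∎

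From now on the hypotheses of the Theorem are in force. Property (P) is used only in the next lemma.

**Lemma 4.** *(i) If $w\in X$ and $-F_i[w]\le0$, then $w\le0$.*

*(ii) Let $\lambda,\mu\in\mathbb R$, and let $(u,v)\in X^2$ be nonnegative and nonzero, with $-F_1[u]\le\lambda\tau_1v^q$ and $-F_2[v]\le\mu\tau_2u^p$. Then $\lambda,\mu>0$, $u\not\equiv0$ and $v\not\equiv0$.*

*Proof.* (i) Suppose not. Apply Lemma 3 to $(w,w)$ and $(h,h)$, with both operators equal to $F_i$, $a=b=\sigma$ and $p=q=1$. It gives $w=th$ with $t>0$. Hence $0\ge-F_i[w]\ge t\sigma h$ a.e., which is impossible.

(ii) If $\lambda\le0$ or $v\equiv0$, then (i) gives first $u\equiv0$ and then $v\equiv0$, a contradiction. The case $\mu\le0$ or $u\equiv0$ is symmetric. ∎

## 3. Proof of the Theorem

We use two symmetries.

- *Scaling.* For $\lambda>0$, the pair $(u,v)$ solves (LE) at $(\lambda,\mu)$ if and only if $(u,\lambda^pv)$ solves it at $(1,\lambda^p\mu)$.
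- *Reflection.* The pair $(u,v)$ solves (LE) if and only if $(-u,-v)$ solves it for $\check F_1,\check F_2$. These operators also satisfy (H1), (H2), (H4) and (P).

So for (a) it suffices to find a positive solution at one point $(1,\kappa)$ with $\kappa>0$.

For $m\ge0$, an *$m$-subsolution* is a nonzero pair $(u,v)\in X^2$ with $u,v\ge0$ and

$$
-F_1[u]\le\tau_1v^q,\qquad -F_2[v]\le m\,\tau_2u^p . \tag{2}
$$

Define

$$\kappa=\inf\{m\ge0:\text{ an $m$-subsolution exists}\}.$$

For nonnegative $u,v\in C(\overline\Omega)$ put

$$T_m(u,v)=\big(S_1(\vartheta u+\tau_1v^q),\ S_2(\vartheta v+m\tau_2u^p)\big).$$

We order pairs componentwise and make two observations.

**(I)** *Every $m$-subsolution $W=(u,v)$ satisfies $W\le T_mW$. If an inequality in (2) is not an equality a.e., then $\ll$ holds in the corresponding component.* This follows from Lemma 2, since $u=S_1(\vartheta u-F_1[u])$ and $v=S_2(\vartheta v-F_2[v])$.

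**(II)** *If $W=(u,v)\in C(\overline\Omega)^2$ is nonzero and $0\le W\le T_mW=(U,V)$, then*

$$
-F_1[U]\le\tau_1v^q,\qquad -F_2[V]\le m\,\tau_2u^p, \tag{3}
$$

*and hence $T_mW$ is an $m$-subsolution.* Indeed, $-F_1[U]=\tau_1v^q-\vartheta(U-u)$, and similarly for $V$.

**Step 1: $\kappa$ is finite.** Let $u=S_1(\tau_1d^q)$ and $v=S_2(\tau_2d^p)$. By Lemma 2, $u,v\ge cd$ for some $c>0$. Therefore

$$-F_1[u]\le\tau_1d^q\le\tau_1(v/c)^q,\qquad -F_2[v/c]\le c^{-1}\tau_2d^p\le c^{-1-p}\tau_2u^p .$$

So $(u,v/c)$ is a $c^{-1-p}$-subsolution.

**Step 2: the infimum is attained.** Take $m_n$-subsolutions $W_n=(u_n,v_n)$ with $m_n\to\kappa$. The change $(u,v)\mapsto(tu,t^pv)$, $t>0$, preserves (2), so we may assume $\|u_n\|_\infty+\|v_n\|_\infty=1$. Put $Y_n=T_{m_n}W_n$. By (I) and (II), $Y_n$ is an $m_n$-subsolution, and

$$0\le W_n\le Y_n\le T_{m_n}Y_n .$$

By Lemma 2, a subsequence of $(Y_n)$ converges uniformly to some $Y$. The normalization gives $Y\ne0$, and the continuity of the $S_i$ gives $0\le Y\le T_\kappa Y$. By (II), $T_\kappa Y$ is a $\kappa$-subsolution.

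**Step 3: every $\kappa$-subsolution is a positive solution.** Let $(\varphi,\psi)$ be a $\kappa$-subsolution, and let $(U,V)=T_\kappa(\varphi,\psi)$. By Lemma 4(ii), $\kappa>0$ and neither $\varphi$ nor $\psi$ vanishes identically.

Suppose the first inequality in (2) is not an equality a.e. By (I) and (1), $\varphi\le\theta U$ for some $\theta\in(0,1)$. Then (3) and (2) give

$$-F_1[U]\le\tau_1\psi^q,\qquad -F_2[\psi]\le\theta^p\kappa\,\tau_2U^p .$$

So $(U,\psi)$ is a $\theta^p\kappa$-subsolution, contradicting the definition of $\kappa$.

Suppose the second is not an equality a.e. Then likewise $\psi\le\theta V$ for some $\theta\in(0,1)$, and

$$-F_1[\varphi]\le\tau_1(\theta V)^q,\qquad -F_2[\theta V]\le\theta\kappa\,\tau_2\varphi^p .$$

So $(\varphi,\theta V)$ is a $\theta\kappa$-subsolution, again a contradiction.

Thus $(\varphi,\psi)\in X^2$ solves (LE) at $(1,\kappa)$. Comparing with $0$ in Lemma 1 gives $\varphi,\psi\gg0$. This proves (a), where $\kappa^+=\kappa$ and $\kappa^-$ is the corresponding number for $\check F_1,\check F_2$.

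**Step 4: proof of (b).** By (H4), every solution of (LE) lies in $X^2$. By reflection it suffices to treat a nonzero solution with $u,v\ge0$. Lemma 4(ii) gives $\lambda,\mu>0$ and $u,v\not\equiv0$, and then Lemma 1 gives $u,v>0$.

Scale to $\lambda=1$. By the definition of $\kappa$ we have $\mu\ge\kappa$. So $(u,v)$ is a positive supersolution of the system at $(1,\kappa)$, which $(\varphi,\psi)$ solves. Lemma 3 gives $(\varphi,\psi)=(tu,t^pv)$. Hence $\kappa\tau_2\varphi^p=-F_2[\psi]=\mu\tau_2\varphi^p$, and $\mu=\kappa$.

**Step 5: proof of (c).** By reflection assume $(\lambda,\mu)\in\Lambda^+$, and let $(u,v)$ be a nonzero solution. If $u$ or $v$ is positive somewhere, Lemma 3 with $a=\lambda\tau_1$ and $b=\mu\tau_2$ gives $(u,v)=(t\varphi^+,t^p\psi^+)$.

Otherwise $u,v\le0$, so $(\lambda,\mu)\in\Lambda^-$ by (b). Lemma 3 for $\check F_1,\check F_2$, applied to $(-u,-v)$ and $(-\varphi^-,-\psi^-)$, then gives $(u,v)=(t\varphi^-,t^p\psi^-)$. ∎

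## 4. Remarks

These are not needed for the Theorem.

**1. Property (P) is necessary.** Let $(u,v)$ be a positive solution with $\lambda,\mu>0$. Then $F_1$ has (P) with $h=u$ and $\sigma=\min\{1,\lambda\tau_1v^q/u\}$, and similarly for $F_2$. A negative solution gives (P) for the $\check F_i$. So under (H1), (H2) and (H4), the two curves exist if and only if all four operators have (P).

**2. One signed component is enough in (b) when $\lambda,\mu>0$.** If one component of a solution is nonpositive, so is the other, by Lemma 4(i). The nonnegative case follows by reflection.

**3. Agreement with the definition by supersolutions.** The argument of Step 4 shows that there is no positive viscosity supersolution at $(1,\mu)$ when $\mu>\kappa^+$. By scaling and reflection, $\kappa^\pm=\lambda_1^\pm(F_1,F_2)^{p+1}$ in the notation of [MNST].

## Appendix. The zero-order term in (D)

Sirakov's global weak Harnack inequality ([S2, Theorems 1.2 and 4.1], restated in [S3, Theorem 5]) says the following. There are $\varepsilon,C>0$ such that every nonnegative viscosity solution of $\mathcal P^-[w]\le f$ in $\Omega$, with $f\in L^\varrho$, satisfies

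$$\Big(\int_\Omega (w/d)^\varepsilon\Big)^{1/\varepsilon}\le C\Big(\inf_\Omega \frac wd+\|f\|_\varrho\Big).$$

Let $w\not\equiv0$ be as in (D). For $0<k\le1$ put

$$w_k=\min\{w/k,1\},\qquad f_k=2\vartheta\,\mathbf 1_{\{0<w<2k\}}.$$

Then $\mathcal P^-[w_k]\le f_k$ in $\Omega$. Indeed, $w_k$ is a minimum of two supersolutions on the open set $\{w<2k\}$, and it is constant on the open set $\{w>k\}$.

We have $w_k\ge w_1\not\equiv0$, while $\|f_k\|_\varrho\to0$ as $k\to0$ by dominated convergence. The inequality therefore gives $\inf_\Omega w_k/d>0$ for small $k$. Hence $w\ge kw_k\gg0$. ∎

## References

Numbered statements of [MNST], [N], [S2] and [S3] refer to the arXiv versions.

[Ara] A. Arapostathis, *A counterexample to a nonlinear version of the Kreĭn–Rutman theorem by R. Mahadevan*, arXiv:1802.04745.

[Ar] S. N. Armstrong, *Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations*, J. Differential Equations 246 (2009), 2958–2987.

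[BNV] H. Berestycki, L. Nirenberg, S. R. S. Varadhan, *The principal eigenvalue and maximum principle for second-order elliptic operators in general domains*, Comm. Pure Appl. Math. 47 (1994), 47–92.

[Ch] K. C. Chang, *A nonlinear Krein Rutman theorem*, J. Syst. Sci. Complex. 22 (2009), 542–554.

[CSM] F. Costa, G. F. de Souza, M. Montenegro, *Extremal solutions for a broad spectrum of nonlinear elliptic systems*, arXiv:2001.07235.

[FL] L. G. Fernandes Jr., E. J. F. Leite, *Principal eigenvalues, maximum principles and estimates for Lane-Endem related systems in nondivergence form*, arXiv:2606.10131.

[KS1] S. Koike, A. Święch, *Maximum principle for fully nonlinear equations via the iterated comparison function method*, Math. Ann. 339 (2007), 461–484.

[KS2] S. Koike, A. Święch, *Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients*, J. Math. Soc. Japan 61 (2009), 723–755.

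[Ma] R. Mahadevan, *A note on a non-linear Krein–Rutman theorem*, Nonlinear Anal. 67 (2007), 3084–3090.

[MNST] E. Moreira dos Santos, G. Nornberg, D. Schiera, H. Tavares, *Principal spectral curves for Lane–Emden fully nonlinear type systems and applications*, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2012.07794.

[Mo] M. Montenegro, *The construction of principal spectral curves for Lane–Emden systems and applications*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 193–229.

[N] G. Nornberg, *$C^{1,\alpha}$ regularity for fully nonlinear elliptic equations with superlinear growth in the gradient*, J. Math. Pures Appl. 128 (2019), 297–329; arXiv:1802.01643.

[QS] A. Quaas, B. Sirakov, *Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators*, Adv. Math. 218 (2008), 105–135.

[S1] B. Sirakov, *Solvability of uniformly elliptic fully nonlinear PDE*, Arch. Ration. Mech. Anal. 195 (2010), 579–607.

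[S2] B. Sirakov, *Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE*, Int. Math. Res. Not. 2018, no. 24, 7457–7482; arXiv:1608.01359.

[S3] B. Sirakov, *A new method of proving a priori bounds for superlinear elliptic PDE*, J. Math. Pures Appl. 141 (2020), 184–194; arXiv:1904.03245.

[W] H. Wielandt, *Unzerlegbare, nicht negative Matrizen*, Math. Z. 52 (1950), 642–648.
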